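\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Symplectic rigidity over Bott manifolds]{Symplectic rigidity of $\CP^1$-bundles over Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the symplectic cohomological rigidity problem for fiber products of split $\CP^1$-bundles over an arbitrary Bott manifold $B$: every isomorphism of $H^*(B)$-algebras which matches two K\"ahler classes is induced by a symplectomorphism. More generally, a cohomology ring isomorphism between any two Bott manifolds which matches K\"ahler classes is induced by a symplectomorphism, provided that none of the stages it changes depends on another one. There is no restriction on the dimension, on the unchanged stages, or on the K\"ahler class.
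\end{abstract}

\maketitle

\section{Introduction}

A Bott tower is an iterated bundle
\begin{equation}\label{eqn:tower}
B_n\longrightarrow B_{n-1}\longrightarrow\dots\longrightarrow B_1\longrightarrow B_0=\{\text{a point}\}
\end{equation}
in which $B_k=P(\uC\oplus L_k)$ for a holomorphic line bundle $L_k$ over $B_{k-1}$. The \emph{Bott manifold} $M=B_n$ is a projective toric manifold \cite{GK}. By Moser's argument, a K\"ahler class on $M$ determines a symplectic form up to isotopy. We study the symplectomorphism types obtained in this way.

The smooth classification is known. Cohomology ring isomorphisms were realized by diffeomorphisms by Choi and Masuda \cite{CM} for $\Q$-trivial Bott manifolds, that is, those with the rational cohomology ring of $(\CP^1)^n$. Ishida \cite{Is} realized the isomorphisms which respect the towers, and Choi, Hwang and Jang \cite{CHJ} realized all of them. For general toric manifolds the corresponding statement is false \cite{FGIL}.

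The \emph{symplectic cohomological rigidity problem} \cite{PT} asks, in its strong form, whether a ring isomorphism which matches the symplectic classes is induced by a symplectomorphism. McDuff \cite{Mc} studied toric manifolds with the cohomology of a product of projective spaces. Pabiniak and Tolman \cite{PT} used toric degenerations to answer the question for $\Q$-trivial Bott manifolds with rational classes, and the monotone case for Bott manifolds is settled in \cite{CLMP}. The smooth proofs rest on replacing a $\CP^1$-bundle in the tower by an isomorphic one. However, a bundle isomorphism yields a symplectomorphism directly only when the fibers are very small compared with the base.

We show here that this replacement can be made symplectically over every Bott manifold and in every common K\"ahler class, even at many stages at once. An isomorphism which matches K\"ahler classes matches the stages of the two towers (Proposition~\ref{prop:order}), so it makes sense to ask at which stages it changes $\pm c_1(L_k)$. Our main result is that it is induced by a symplectomorphism if none of these stages depends on another (Theorem~\ref{thm:main}). This solves the problem, relative to the base, for fiber products of split $\CP^1$-bundles over any Bott manifold (Corollary~\ref{cor:relative}). It also gives the theorem of Pabiniak and Tolman without the rationality assumption (Corollary~\ref{cor:Q}). We do not settle the problem for all isomorphisms between Bott manifolds; the remaining case is described at the end.

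In the proof we view the fiber of $M\to B_i$ as a space with a Hamiltonian torus action, which tells us how it is twisted over $B_i$. We deform one action into the other through families of Hamiltonians which fail to commute, but only in pairs attached to classes $v,w$ with $vw=0$. Then we push the deformation down the tower one stage at a time. The main difficulty is to keep the values of the Hamiltonians inside the K\"ahler cone.

Section~\ref{sec:coh} contains the facts we need about cohomology and K\"ahler classes. Section~\ref{sec:pair} gives the basic construction for a single pair of Hamiltonians. The rigidity theorems are proved in Section~\ref{sec:rigid}.

Homology and cohomology have integer coefficients when none are indicated.

\section{K\"ahler classes of Bott manifolds}\label{sec:coh}

Put $\alpha_k=c_1(L_k)$. Let $C_k\in H_2(B_k)$ be the class of a fiber, and let $u_k\in H^2(B_k;\Q)$ be half the first Chern class of the tangent bundle along the fibers. Then
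\[
u_k\cdot C_k=1,\qquad u_k^2=\alpha_k^2/4,
\]
and $H^*(B_k)$ is the free $H^*(B_{k-1})$-module on $1$ and $u_k+\alpha_k/2$. Hence the square-free monomials in the $u_k$ form a basis of $H^*(M;\Q)$. We write $\alpha_l=\sum_{k<l}c_{kl}u_k$. Changing the sign of $\alpha_k$ changes neither $B_k$ nor $u_k$. The stages may be reordered, as long as $k$ stays before $l$ whenever $c_{kl}\ne0$.

The bundle $B_k\to B_{k-1}$ has two toric sections, on which $u_k$ restricts to $\pm\alpha_k/2$. We denote the restrictions of $\mu\in H^2(B_k;\R)$ to them by $\mu^\pm$, so that $\mu^+=\mu^-+(\mu\cdot C_k)\alpha_k$. A class on a toric manifold is K\"ahler exactly when it is positive on all invariant curves. Therefore
\begin{equation}\label{eqn:kahler}
\mu\text{ is K\"ahler}\iff \mu\cdot C_k>0\text{ and }\mu^+,\mu^-\text{ are K\"ahler}.
\end{equation}
The moment polytope of a K\"ahler class $\lambda=\sum t_ku_k$ on $M$ is given by
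\begin{equation}\label{eqn:polytope}
|h_k|\le A_k/2\quad(1\le k\le n),\qquad\text{where } A_k=t_k+\sum_{l>k}c_{kl}h_l .
\end{equation}
The functions $h_k+A_k/2$ generate the circle factors of the torus, with period one, and each $A_k$ is positive on the polytope. In particular,
\begin{equation}\label{eqn:ineq}
t_k>0\qquad\text{and}\qquad t_k>|c_{kl}|\,t_l/2 .
\end{equation}

The following description of pairs with zero product is due to Choi and Masuda \cite[Section 2]{CM}.

\begin{lemma}\label{lem:pair}
Let $v,w\in H^2(B_k;\Q)$ be non-zero classes with $vw=0$. Then $v\cdot C_k$ and $w\cdot C_k$ are both zero or both non-zero. If both are $1$, then
\[
v+w=2u_k,\quad v^+w^+=0,\quad v^++w^+=\alpha_k,\quad v^-=-w^+,\quad w^-=-v^+ .
\]
\end{lemma}

\begin{proof}
Write $v=au_k+v_0$ and $w=bu_k+w_0$ with $v_0,w_0\in H^2(B_{k-1};\Q)$. The coefficient of $u_k$ in $vw$ is $aw_0+bv_0$, and all the assertions follow from its vanishing.
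\end{proof}

Objects belonging to a second Bott manifold $M'$ will carry a prime.

\begin{proposition}\label{prop:order}
Let $\varphi\colon H^*(M)\to H^*(M')$ be a graded ring isomorphism which sends a K\"ahler class $\lambda$ to a K\"ahler class. Then the stages of the two towers can be reordered so that $\varphi(u_k)=u_k'$ for all $k$.
\end{proposition}

\begin{proof}
By \cite[Proposition 4.1]{CMM}, a graded ring isomorphism maps the lines $\Q u_k$ bijectively to the lines $\Q u'_k$. We identify the two rings by $\varphi$, and the two sets of stages by this bijection. Let $\bar u_k$ be the primitive integral class which is a positive multiple of $u_k$. It is $u_k$ if $\alpha_k$ is divisible by $2$, and $2u_k$ otherwise. By \eqref{eqn:ineq} it is also a positive multiple of $u'_k$. Write $\lambda=\sum\bar t_k\bar u_k$.

We use a filtration like the one in \cite{CHJ}. Put $R_0=\Q$, and let $R_r$ be the subalgebra generated by those $u_k$ with $u_k^2\in R_{r-1}$. The least $r$ with $u_k^2\in R_{r-1}$ is the \emph{level} of $k$; it is the same for both towers. By induction, the degree $4$ part of $R_{r-1}$ is spanned by square-free monomials in the $u_k$ of level less than $r$.

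Suppose that $l$ has level $r$ and that $c_{kl}\neq0$ for some $k$ of level at least $r$. Take the last such $k$ and write $\alpha_l=c_{kl}u_k+\beta$. In the square-free basis, neither $u_k^2$ nor $\beta^2$ involves $u_k$. Since $\alpha_l^2\in R_{r-1}$, we get $\beta=0$, and then $k$ has level $r$. Thus $\alpha_l=a\bar u_k$ for an integer $a\ne0$, and \eqref{eqn:ineq} gives $\bar t_k>|a|t_l/2$. Here $t_l=2\bar t_l$ if $a$ is odd and $t_l=\bar t_l$ if $a$ is even. In both cases $\bar t_k>\bar t_l$.

It follows that both towers can be ordered by increasing level and, within a level, by decreasing $\bar t_k$. Then $\varphi$ maps $H^2(B_k)$ onto $H^2(B_k')$ for every $k$. Hence $\varphi(u_k)=\pm u'_k$, and the sign is positive.
\end{proof}

In this situation we identify $H^*(M)$ with $H^*(M')$. We have $\alpha_k^2=\alpha_k'^2$ and $\alpha_k\equiv\alpha_k'\pmod 2$. We say that $\varphi$ \emph{changes} the stage $k$ if $\alpha_k\ne\pm\alpha_k'$. Let $\prec$ be the partial order generated by the relations $k\prec l$ for $c_{kl}\ne0$ or $c'_{kl}\neq0$. We say that $l$ \emph{depends on} $k$ if $k\prec l$.

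\begin{example}\label{ex:deep}
Start with $v_1=w_1=u_1$. Given $v_k$ and $w_k$, choose $a,b\in\Q$ such that $\alpha_{k+1}=2(av_k+bw_k)$ is integral, and put
\[
v_{k+1}=u_{k+1}+av_k-bw_k,\qquad w_{k+1}=u_{k+1}-av_k+bw_k .
\]
Then $v_kw_k=0$ for all $k$. If $v$ and $w$ are non-zero multiples of $v_j$ and $w_j$ which are integral classes, then the choices $\alpha_{j+1}=v+w$ and $\alpha'_{j+1}=v-w$ give isomorphic rings. The isomorphism changes a single stage, but the change may involve every earlier stage of an arbitrarily high tower.
\end{example}

\section{Two non-commuting Hamiltonians}\label{sec:pair}

We define the vector field $V_H$ of a function $H$ by $\iota_{V_H}\omega=dH$ and denote its flow by $\phi^t_H$. Functions are said to commute if their Poisson bracket vanishes. Distances in $\R^2$ are taken in the maximum norm. For $P\subset\R^2$, let $\widehat P$ be the convex hull of $P$ and its image under $(x,y)\mapsto(-y,-x)$.

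In this section the following data are given.
\begin{itemize}
\item A closed symplectic manifold $(F,\omega)$ with smooth maps $c\colon F\to\R^d$ and $z=(z_1,z_2)\colon F\to\R^2$. The components of $c$ commute with each other and with $z_1,z_2$.
\item An integer $m\ge1$ such that $\phi_{z_1}^{1/m}$ and $\phi_{z_2}^{1/m}$ preserve $z$.
\item Compact convex sets $P=P(c)\subset\{x+y>0\}$, depending continuously on $c\in\R^d$, such that $z\in P(c)$ at every point of $F$.
\end{itemize}
Let $N=\R^2\times F$, with the symplectic form $dK\wedge d\ell+\omega$. We look for functions $X,Y$ on $N$ which run from $(-z_2,-z_1)$ to $(z_1,z_2)$ as $\ell$ increases. If $z_1$ and $z_2$ commute, they can run along the straight segment. The next proposition is a substitute for this in general.

\begin{proposition}\label{prop:key}
Let $\eta>0$. There exist smooth functions $X,Y$ on $N$, a compact interval $I$, and a non-decreasing function $b\colon\R\to[0,\eta]$, with $b'>0$ on $I$, $b=0$ for $\ell\ll0$ and $b$ constant for $\ell\gg0$, which have the following properties.
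\begin{enumerate}
\item $X$ is independent of $K$ and commutes with $\partial_\ell X$, which is positive over $I$. To the left of $I$ we have $(X,Y)=(b-z_2,b-z_1)$, and to the right of $I$ we have $(X,Y)=(z_1+b,z_2+b)$.
\item $X$ and $Y$ are invariant under all symplectomorphisms of $F$ which preserve $c$ and $z$.
\item $\phi_X^{1/m}\phi_{z_2}^{1/m}=\phi_Y^{1/m}\phi_{z_1}^{1/m}$.
\item $(X,Y)$ is everywhere within distance $\eta$ of $\widehat P(c)$.
\item Let $\kappa$ be a vector of functions on $F$ which commute with $c$ and $z$, and let $G$ be continuous. Then $G(\kappa,Y)$ and $G(\kappa,X+z_2-z_1)$ have the same integral over $\{\ell\in I,\ 0\le K\le\partial_\ell X\}$.
\end{enumerate}
If the data depend smoothly on $s\in[0,1]$, with $P$ continuous in $s$, then $X$ and $Y$ can be chosen smooth in $s$, with $I$ and $b$ fixed. If $z_1$ and $z_2$ commute, then $Y$ can be deformed to $X+z_2-z_1$ through functions with the properties above.
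\end{proposition}

The proof occupies this section. All choices will depend smoothly on $c$, which we omit from the notation. The parameter $s$ is treated in the same way as $c$. Let $Q_{++},Q_{+-},Q_{-+},Q_{--}$ be the closed quadrants of $\R^2$, labeled by the signs of $x$ and $y$.

\begin{lemma}\label{lem:band}
There are smooth decreasing involutions $\sigma<\tau$ of $\R$, with fixed points $\sigma_0<\tau_0$, such that
\begin{enumerate}
\item $|\sigma'|\le1$ on $[\sigma_0,\infty)$ and $|\tau'|\le1$ on $(-\infty,\tau_0]$;
\item $\widehat P$ lies in the interior of the band $\{\sigma(x)\le-y\le\tau(x)\}$;
\item each point of the band which lies in the bounding rectangle of $\widehat P$ is within $\eta/2$ of $\widehat P+Q_{+-}$ and of $\widehat P+Q_{-+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=x+y$. The two sets in (3) have the form $\{y-x\le G_+(t)\}$ and $\{x-y\le G_-(t)\}$, where $G_\pm$ are even, concave and $1$-Lipschitz. Let $[-t_0,t_0]$ be the range of $t$ on the bounding rectangle. Both sets contain the rising diagonal of this rectangle, so $G_++G_-\geq0$ on $[-t_0,t_0]$.

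Replace $G_\pm(t)$ by $G_\pm(\min(|t|,t_0))+\eta/4$, multiply by a constant slightly less than $1$, and mollify in $t$ and $c$. We obtain smooth even functions with positive sum and slopes in $(-1,1)$, which are non-increasing for $t\ge0$ and constant for large $t$. The curves $y-x=G_+(t)$ and $x-y=G_-(t)$ are now the graphs of increasing diffeomorphisms $-\sigma$ and $-\tau$. Their symmetry under $(x,y)\mapsto(-y,-x)$ says that $\sigma$ and $\tau$ are involutions. The monotonicity of $G_\pm$ gives (1), and (2) and (3) hold by construction.
\end{proof}

Put $T=\tau\sigma$, so that $Tt>t$ for all $t$. For $p\le q\le Tp$, define two functions on $\R$ by the locally finite sums of indicator functions
\begin{align*}
e^+&=1-\sum_{k\ge0}\bigl(\one_{[T^kq,\,T^{k+1}p]}+\one_{[\sigma T^kq,\,\sigma T^kp]}\bigr),\\
e^-&=\sum_{k\ge0}\bigl(\one_{[T^k\tau q,\,T^k\tau p]}+\one_{[T^{-k-1}q,\,T^{-k}p]}\bigr).
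\end{align*}
Let $e=e^+$ if $p\ge\tau q$, and $e=e^-$ if $p\le\tau q$. We call the endpoints of the intervals occurring in $e$ the \emph{marks}. They form two sequences, one depending on $p$ and one on $q$:
\begin{equation}\label{eqn:marks}
\begin{array}{lll}
\sigma p,\ \tau\sigma p,\ \sigma\tau\sigma p,\dots\quad& q,\ \sigma q,\ \tau\sigma q,\dots\quad&\text{for }e^+,\\
p,\ \tau p,\ \sigma\tau p,\dots& \tau q,\ \sigma\tau q,\ \tau\sigma\tau q,\dots&\text{for }e^-.
\end{array}
\end{equation}

\begin{lemma}\label{lem:marks}
\begin{enumerate}
\item Almost everywhere, $e^\pm=\one_{(-\infty,p]}$ if $q=p$, $e^\pm=\one_{[\sigma p,\infty)}$ if $q=Tp$, and $e^+=e^-$ if $p=\tau q$.
\item Apart from the marks $p$ and $\tau q$ of $e^-$, each mark is at least $\max(q,\tau q)$ or at most $\min(p,\sigma p)$. No mark lies strictly between $p$ and $\sigma p$, or strictly between $q$ and $\tau q$.
\item If $(x,y)$ lies in the band and $x+y>0$, then $\int_{-y}^xe$ is non-decreasing in $p$ and in $q$.
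\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the first two cases the sums telescope. In the third case both functions are the indicator function of $\bigcup_{k\geq0}\bigl(T^k[p,q]\cup T^{-k}[\sigma p,p]\bigr)$.

(2) We always have $p\le q$ and $\sigma p\le\tau q$. Hence $\sigma$ maps the half-line above $\max(q,\tau q)$ into the half-line below $\min(p,\sigma p)$, and $\tau$ maps the latter into the former. If $p\geq\tau q$, then $q$ lies in the first half-line and $\sigma p$ in the second. If $p\le\tau q$, the same is true of $\tau p$ and $\sigma\tau q$. This gives the first assertion, and the second follows.

(3) The derivative of $e$ with respect to $p$ or $q$ is a sum of point masses $\sum_{j\ge0}(-1)^j\gamma_j\delta_{t_j}$. Here $t_0,t_1,\dots$ is the corresponding sequence in \eqref{eqn:marks}, and $\gamma_j$ is the absolute value of the derivative of $t_j$. If $p\ge\tau q$, then $q\ge\tau_0$ and $\sigma p\le\sigma_0$. If $p\le\tau q$, then $p\le\tau_0$ and $\tau q\ge\sigma_0$. So in passing from $t_j$ to $t_{j+1}$ we apply $\sigma$ only to points $\ge\sigma_0$, and $\tau$ only to points $\le\tau_0$. Thus $\gamma_0\ge\gamma_1\ge\cdots$.

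Let $t\geq\sigma_0$ and $\sigma t\in[-y,x]$. Then $t\ge\sigma t\ge-y$, and $\sigma t\ge-y\ge\sigma x$ gives $t\le x$. In the same way, $t\le\tau_0$ and $\tau t\in[-y,x]$ imply $t\in[-y,x]$. So the $t_j$ in $[-y,x]$ form an initial segment of the sequence, and the alternating sum of their weights is non-negative.
\end{proof}

We now turn $e$ into a smooth function on $F$. Fix $\gamma>0$ such that
\begin{equation}\label{eqn:margin}
z_1+z_2\ge\gamma,\qquad \sigma(z_1)+\gamma\le-z_2,\qquad z_1+\gamma\le\tau(-z_2)
\end{equation}
on $F$, and let $\delta>0$ be small. Choose an increasing diffeomorphism $\jmath$ of $\R$ with $\jmath(\xi+1)=T\jmath(\xi)$. We use the coordinates $\xi,\zeta$ given by $p=\jmath(\xi)$ and $q=\jmath(\zeta)$. They range over the strip $\Sigma=\{\xi\le\zeta\le\xi+1\}$, which does not depend on $c$. Subscripts $\xi$ and $\zeta$ denote partial derivatives.

Convolve $e^\pm$ with a smooth probability density supported in $[-\delta,\delta]$, and let $U^\pm$ be the primitive of the result which vanishes at $0$. Put
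\[
U=(1-\chi)U^-+\chi U^+,\qquad f=U(z_1),\qquad g=-U(-z_2),\qquad A=f+g .
\]
Here $\chi=\chi(p-\tau q)$ is a cut-off function which passes from $0$ to $1$ in a thin \emph{zone} $0\le p-\tau q\le\delta'$. Thus $f,g,A$ are functions on $\Sigma\times F$.

Outside the zone we have $f_{\xi\zeta}=g_{\xi\zeta}=0$. There we also have $A_\xi,A_\zeta\ge0$, by Lemma~\ref{lem:marks}(3) applied to small translates of $[-z_2,z_1]$. Inside the zone, $U^+-U^-$ is bounded by a multiple of $p-\tau q$. We can make both $\delta'$ and $\sup|t\chi'(t)|$ arbitrarily small, and hence make the negative parts of $A_\xi$ and $A_\zeta$ arbitrarily small.

There is an $L$ such that $f=g=0$ for $\xi+\zeta\le-L$, and $f=z_1$, $g=z_2$ for $\xi+\zeta\ge L$. Choose a function $S$ on $\Sigma\times\R$, of period $4$ in the last variable $\theta$, such that:
\begin{itemize}
\item $S_\xi,S_\zeta\ge0$ and $S_\xi+S_\zeta\geq1$;
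\item for $|\xi+\zeta|\le L$ we have $S=\zeta$ if $\theta\in[0,1]$, and $S=\xi$ if $\theta\in[2,3]$;
\item $S$ depends only on $\xi+\zeta$ when $|\xi+\zeta|$ is large.
\end{itemize}
For example, take a convex combination of $\xi$ and $\zeta$ depending on $\theta$, and interpolate it with $(\xi+\zeta)/2\pm1$ near the two ends.

Let $\varrho$ be a smooth non-decreasing function on $[0,1]$ which is $0$ near $0$ and $1$ near $1$. We use its translate on each interval $[j,j+1]$. Let $d_0$ be the differential in the variables $\xi,\zeta,\theta$. On $W=\Sigma\times\R\times F$ define a smooth $1$-form $\beta_0$, of period $4$ in $\theta$, by
\[
m\beta_0=\begin{cases}
(\varrho f_\zeta-(1-\varrho)g_\zeta)\,d\zeta&0\le\theta\le1,\\
f_\zeta\,d\zeta-d_0(\varrho f)&1\le\theta\le2,\\
(\varrho g_\xi-(1-\varrho)f_\xi)\,d\xi&2\le\theta\le3,\\
g_\xi\,d\xi-d_0(\varrho g)&3\le\theta\le4 .
\end{cases}
\]
Put $\beta=\beta_0-(\varepsilon/m)S\,d\theta$ and $\Omega=\omega+d\beta$. The small number $\varepsilon>0$ is chosen after $\delta$, and $\chi$ is chosen after $\varepsilon$.

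The form $\Omega$ defines a Hamiltonian connection over $\Sigma\times\R$, as in \cite{GLS}. The horizontal lift of a vector $a$ is $a+V_{\beta(a)}$. Over each point of $\Sigma\times\R$ the components of $\beta$ commute. So $\Omega$ is the sum of $\omega$ on the vertical space and of
\[
d_0\beta=d\theta\wedge(a_1\,d\xi+a_2\,d\zeta)+r\,d\xi\wedge d\zeta
\]
on the horizontal space. Here $ma_1=\varepsilon S_\xi$ and $ma_2=\varepsilon S_\zeta$, except that $\varrho'A_\zeta$ is added to $ma_2$ over $[0,1]$, and $\varrho'A_\xi$ is added to $ma_1$ over $[2,3]$. For a suitable $\chi$ we therefore have $a_1,a_2\ge0$ and $a_1+a_2\geq\varepsilon/2m$. The function $r$ vanishes outside the zone. The kernel of $\Omega$ is spanned by the horizontal lift of
\begin{equation}\label{eqn:char}
(\dot\xi,\dot\zeta,\dot\theta)=(-a_2,a_1,r).
\end{equation}
Its integral curves, the \emph{characteristics}, run from the side $W_X=\{\zeta=\xi\}$ to the side $W_Y=\{\zeta=\xi+1\}$, and they are transverse to both. They define a symplectomorphism $W_X\to W_Y$ which commutes with the shift $\theta\mapsto\theta+4$.

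Next we identify the two sides with $N$. We use two changes of the $F$-coordinate on $W$, together with their translates by the shift.
\begin{itemize}
\item The \emph{$\zeta$-chart} is defined over $[-1,2]$. Apply $\phi^{1/m}_{(\varrho-1)g}$ over $[-1,0]$ and $\phi^{1/m}_{\varrho f}$ over $[1,2]$. This replaces $m\beta_0$ by $-g_\zeta\,d\zeta$ and by $f_\zeta\,d\zeta$ on these intervals.
\item The \emph{$\xi$-chart} is defined over $[1,4]$. Apply $\phi^{1/m}_{(\varrho-1)f}$ over $[1,2]$ and $\phi^{1/m}_{\varrho g}$ over $[3,4]$. This replaces $m\beta_0$ by $-f_\xi\,d\xi$ and by $g_\xi\,d\xi$ on these intervals.
\end{itemize}
Put $b=\varepsilon\int_0^4S\,d\theta+\text{const}$, and use the coordinate $\ell=\xi$ on either side. In each chart $\beta_0$ restricts to a multiple of $d\ell$. Let $K$ be its coefficient plus $(\varepsilon/m)\int_0^\theta\partial_\ell S$. Then $\Omega=dK\wedge d\ell+\omega$ on the side, and $\partial_\theta K=a_1+a_2$. As maps of $N$, the transition from the $\xi$-chart to the $\zeta$-chart is $\phi_f^{1/m}$, and the transition from the shifted $\zeta$-chart to the $\xi$-chart is $\phi_g^{1/m}\phi_b^{1/m}$. So the $\zeta$-chart continues to a local symplectomorphism from the side to $N$. It maps the orbits of $V_\ell$ bijectively onto the lines in the $K$-direction, so it is a symplectomorphism. It turns the shift into
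\[
R=\phi_f^{1/m}\phi_g^{1/m}\phi_b^{1/m}.
\]

On $W_X$, the function $U(t)$ is a smoothing of $\min(t,p)$, up to a constant. Thus $f$ depends on $z_1$ only where $z_1\le p+\delta$, and $g-z_2$ depends on $z_2$ only where $-z_2\ge p-\delta$. These sets are disjoint by \eqref{eqn:margin}, so $f$ and $g-z_2$ commute. In the same way $f-z_1$ and $g$ commute on $W_Y$. We define
\[
X=A-z_2+b\ \text{ on }W_X,\qquad Y=A-z_1+b\ \text{ on }W_Y .
\]
The transition maps preserve these functions, so the formulas hold in every chart. Moreover $R=\phi_X^{1/m}\phi_{z_2}^{1/m}$ on $W_X$, and $R=\phi_Y^{1/m}\phi_{z_1}^{1/m}$ on $W_Y$. We transport $Y$ to $W_X=N$ along the characteristics.

Choose $I$ so large that, along the characteristics which start outside its interior, $|\xi+\zeta|>L$ and $S$ depends only on $\xi+\zeta$. Choose $\varepsilon$ and the constant so that $0<b<\delta$ on $I$. The essential point is the following estimate.

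\begin{lemma}\label{lem:estimate}
If $\delta$ is small enough, then $(X,Y)$ is within $\eta$ of $\widehat P$ over $I$.
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to $O(\delta)$, with constants independent of $\delta$, $\varepsilon$ and $\chi$. A number is \emph{close} to a mark if it is within $2\delta$ of it. In the zone we count the marks of both $e^+$ and $e^-$. Only a bounded range of $t$ matters. If the zone is thin enough, then Lemma~\ref{lem:marks}(2) holds in it up to an error $\delta$, and $\partial_tU$ is locally equal to $0$ or $1$ wherever $t$ is not close to a mark.

Follow one characteristic. Along it $c$ is constant, $p$ does not increase and $q$ does not decrease. We read off $z$ in one of the charts. Since $\theta$ is constant outside the zone, we need to switch charts only finitely often, and only in the zone.

The reading does not change over $[0,1]$, because there either $\dot\zeta=0$ or $\beta_0=0$. Likewise it does not change over $[2,3]$. Over $[1,2]$ the point of $F$ moves along $V_{f_\zeta}$ in the $\zeta$-chart and along $V_{f_\xi}$ in the $\xi$-chart, and a switch applies $\phi_f^{\pm1/m}$. Over $[3,4]$ the same holds with $g$. Recall that $z$ is preserved by $\phi_{z_1}^{1/m}$, by $\phi_{z_2}^{1/m}$ and by the flows of functions of $c$. So the reading changes in only two ways:
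\begin{itemize}
\item[(a)] over $[1,2]$, $z_1$ is constant, and $z_2$ can change only when $z_1$ is close to a mark;
\item[(b)] over $[3,4]$, $z_2$ is constant, and $z_1$ can change only when $-z_2$ is close to a mark.
\end{itemize}
Outside the zone, only the marks depending on $q$ count in the $\zeta$-chart, and only those depending on $p$ count in the $\xi$-chart.

Suppose that $z_1<\max(p,\sigma p)-4\delta$. By \eqref{eqn:margin}, both $z_1$ and $-z_2$ then lie between $p$ and $\sigma p$, and neither is close to a mark. So the reading is locally constant. The same holds if $-z_2>\min(q,\tau q)+4\delta$.

At the start, $X$ is $\approx$ the point of $[-z_2,z_1]$ nearest to $p=q$. At the end, $-Y$ is $\approx$ the point of $[-z_2,z_1]$ nearest to $\sigma p=\tau q$. It follows that, for a suitable constant $C$, the reading is constant during each of the following four periods, and satisfies there the relation on the right:
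\begin{equation}\label{eqn:frozen}
\begin{array}{ll}
p>X+C\delta:\quad&z_1\approx X,\\
q<X-C\delta:&-z_2\approx X,\\
\sigma p>-Y+C\delta:\quad&z_1\approx-Y,\\
\tau q<-Y-C\delta:&-z_2\approx-Y .
\end{array}
\end{equation}
The first two periods are initial segments of the characteristic, and the last two are final segments. Any of them may be empty.

A closed convex set is the intersection of its sums with the four quadrants. So it suffices to show that $(X,Y)$ is within $\eta$ of $\widehat P+Q$ for each quadrant $Q$.

\smallskip
{\bf Case 1.} $Q=Q_{+-}$ or $Q_{-+}$. Suppose that $\sigma X>-Y+C'\delta$, where $C'$ is a large constant. Then the first and third periods in \eqref{eqn:frozen} cover the characteristic, so the reading never changes. If the first period is non-empty, then $z_1\approx X$, and
\[
-Y\ge-z_2-O(\delta)\ge\sigma(z_1)+\gamma-O(\delta)>\sigma X .
\]
Otherwise $z_1\approx-Y$, and $X\ge-z_2-O(\delta)>\sigma(-Y)$. Both conclusions contradict the assumption. Hence $\sigma X\le-Y+O(\delta)$.

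The second and fourth periods give $-Y\le\tau X+O(\delta)$ in the same way, using the last inequality of \eqref{eqn:margin}. Since $(X,Y)$ is also within $O(\delta)$ of the bounding rectangle of $\widehat P$, Lemma~\ref{lem:band}(3) and compactness settle this case.

\smallskip
{\bf Case 2.} $Q=Q_{++}$. Put $x_0=X+\eta$ and $y_0=Y+\eta$, and suppose that no point of $\widehat P$ has $x\le x_0$ and $y\le y_0$. As $(-z_2,-z_1)\in\widehat P$, the condition $-z_2\le x_0$ implies $z_1<-y_0$. So this condition holds at the start and fails at the end. We show that it persists, which is a contradiction.

By \eqref{eqn:frozen} we need only consider times at which $p\le X+C\delta$ and $\tau q\ge-Y-C\delta$. A change of type (b) does not affect $z_2$. In a change of type (a) we have $z_1<-y_0<\tau q-\eta/2$. By Lemma~\ref{lem:marks}(2), a mark close to $z_1$ is then at most $p+\delta$. Hence $-z_2<z_1<x_0$ throughout the change.

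\smallskip
{\bf Case 3.} $Q=Q_{--}$. Put $x_0=X-\eta$ and $y_0=Y-\eta$, and suppose that no point of $\widehat P$ has $x\ge x_0$ and $y\ge y_0$. Then $z_1\ge x_0$ implies $z_2<y_0$. We have $z_1>x_0$ at the start and $z_2>y_0$ at the end.

Let $t^*$ be $p$ while we use a $\xi$-chart and $\tau q$ while we use a $\zeta$-chart. Let $t_*$ be the infimum of $t^*$ up to the present time. Both $p$ and $\tau q$ are non-increasing, and $p\approx\tau q$ at the most recent switch. Hence $t_*\approx t^*$. We claim that
\begin{equation}\label{eqn:invariant}
z_2<y_0\qquad\text{and}\qquad z_1\ge\min(x_0,\,t_*+\gamma/2)
\end{equation}
at all times. This is true at the start, and it gives a contradiction at the end.

By \eqref{eqn:frozen} we need only consider times at which $q\ge X-C\delta$ and $\sigma p\le-Y+C\delta$. By Lemma~\ref{lem:marks}(2), each mark which counts is then greater than $x_0+\eta/2$, or $\approx t_*$, or less than $-y_0-\eta/2$. Marks of the last kind play no role, because $z_1>-z_2>-y_0$.

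In a change of type (a), either $z_1>x_0$ or $z_1\approx t_*$. In the latter event \eqref{eqn:invariant} also forces $z_1\ge x_0$. So $z_2$ stays below $y_0$. In a change of type (b), $z_2$ is constant, and either $-z_2>x_0$ or $-z_2\approx t_*$. Since $z_1\ge-z_2+\gamma$, the second inequality of \eqref{eqn:invariant} holds throughout the change. Between changes it persists because $t_*$ does not increase. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Along the characteristics which start outside $I$, the quantities $\xi+\zeta$, $\theta$ and $z$ are constant. This gives the formulas in (1). The rest of (1) follows from the description of $f$ and $g$ on $W_X$. Property (2) holds because the whole construction is invariant. Property (3) holds because both sides are equal to $R$. We may now alter $b$ outside $I$ so that it has the required form, without affecting (1)--(3). Then (4) follows from Lemma~\ref{lem:estimate} and (1).

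All the identifications above preserve $\kappa$. The domain in (5) is a fundamental domain for $R^m$ over $I$, and $G(\kappa,Y)$ is $R$-invariant. So we may integrate it on $W_Y$, over $0\le K\le\partial_\ell Y$. If $b(I)=[b_-,b_+]$, both integrals in (5) are then equal to
\[
\int_F\int_{b_--z_1}^{b_++z_2}G(\kappa,t)\,dt .
\]

Finally, suppose that $z_1$ and $z_2$ commute. Before altering $b$, deform $\beta$ linearly to $-(A+b)\,d\theta/4m$. All coefficients commute, and $a_1,a_2$ remain non-negative with positive sum. Put $H=\int_0^\theta\beta(\partial_\theta)\,d\theta$. Applying $\phi_{-H}^1$ on $F$ and setting $K=\beta(\partial_\ell)-\partial_\ell H$ identifies each side with $N$, and turns the shift into $\phi_{A+b}^{1/m}$. Thus we obtain a family of functions $Y$, with the same $X$. Now $z$ is constant along the characteristics, so the proofs of (1)--(5) apply to every member of the family. At the end of the deformation $A+b$ is constant along the characteristics, which means that $Y=X+z_2-z_1$.
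\end{proof}

\section{Symplectic rigidity of Bott manifolds}\label{sec:rigid}

Let $M$, $M'$ and $\lambda$ be as in Proposition~\ref{prop:order}, with the two rings identified. Let $F_i$ be the fiber of $M\to B_i$. It is the symplectic toric manifold given by the inequalities \eqref{eqn:polytope} with $k>i$. In particular $F_0=(M,\lambda)$. The real cohomology rings of $F_i$ and $F'_i$ are both equal to $H^*(M;\R)/(u_1,\dots,u_i)$. Define
\[
\mu_i\colon F_i\to H^2(B_i;\R),\qquad \mu_i=\sum_{k\le i}\Bigl(t_k+\sum_{l>i}c_{kl}h_l\Bigr)u_k .
\]
Then
\begin{equation}\label{eqn:mu}
\mu_i\cdot C_i=A_i,\qquad \mu_{i-1}=\mu_i^-+(h_i+A_i/2)\alpha_i .
\end{equation}
By downward induction on $i$, the values of $\mu_i$ are K\"ahler classes, and $\phi^1_{\mu_i\cdot C}$ is the identity for all $C\in H_2(B_i)$.

We need a non-commutative version of $(F_i,\mu_i)$. A \emph{system} over $B_i$ consists of a closed connected symplectic manifold $F$, smooth maps $c\colon F\to\R^d$ and $\nu\colon\R^d\to H^2(B_i;\R)$, and finitely many smooth maps $z^k=(z^k_1,z^k_2)\colon F\to\R^2$. To each $z^k$ are attached classes $v_k,w_k\in H^2(B_i;\Q)$ with $v_kw_k=0$. We regard $\nu$ as a function on $F$ through $c$, and put
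\[
\mu=\nu+\sum_k(z_1^kv_k+z_2^kw_k).
\]
The following conditions are required.
\begin{itemize}
\item[(S1)] Any two components of $c$ and of the $z^k$ commute, except possibly $z^k_1$ and $z^k_2$ for the same $k$.
\item[(S2)] For all $C\in H_2(B_i)$, the map $\phi^1_{\nu\cdot C}\prod_k\phi_{z_1^k}^{v_k\cdot C}\phi_{z_2^k}^{w_k\cdot C}$ is the identity.
\item[(S3)] There are compact convex sets $P_k(c)\subset\R^2$, continuous in $c$, such that $z^k\in P_k(c)$ on $F$, and such that $\nu(c)+\sum(x_kv_k+y_kw_k)$ is K\"ahler for all $c\in c(F)$ and all $(x_k,y_k)\in P_k(c)$.
\end{itemize}
A system is \emph{standard for $M$} if $F=F_i$, the maps $c$ and $z^k$ are invariant under the torus, and $\mu=\mu_i$.

Suppose that the two towers agree up to $B_i$. A \emph{path over $B_i$} is a smooth family of systems $F_s$, $s\in[0,1]$, with fixed $v_k,w_k$ and with the $P_k$ continuous in $s$, which satisfies the following conditions.
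\begin{itemize}
\item[(P1)] It begins with a standard system for $M$ and ends with one for $M'$.
\item[(P2)] It induces the above identification of $H^*(F_i;\R)$ with $H^*(F_i';\R)$, and the symplectic class is constant along it.
\item[(P3)] The integrals $\int_{F_s}\mu^r\in H^{2r}(B_i;\R)$, taken with respect to the Liouville measure, are independent of $s$ for all $r\geq0$.
\end{itemize}

\begin{proposition}\label{prop:descent}
If there is a path over $B_i$, where $i\geq1$, then there is a path over $B_{i-1}$.
\end{proposition}

\begin{proof}
We construct a system $\widetilde F$ over $B_{i-1}$ from a system $F$ over $B_i$. All choices are made smoothly in $s$. Write $\alpha=\alpha_i$.

\smallskip
{\bf Step 1.} We first normalize $F$, without changing $\mu$. If $w_k=0$, we discard $z_2^k$, add $z^k_1$ to $c$, and absorb $z_1^kv_k$ into $\nu$. We proceed similarly if $v_k=0$. By Lemma~\ref{lem:pair}, each remaining pair $(v_k,w_k)$ either lies in $H^2(B_{i-1};\Q)$, or satisfies $v_k\cdot C_i=w_k\cdot C_i=1$ after rescaling $z^k_1$ and $z^k_2$. Pairs of the first kind are carried over to $\widetilde F$ unchanged, and we omit their terms from the formulas. From now on $k$ runs over the pairs of the second kind.

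By (S3), $\nu\cdot C_i+\sum_k\min_{P_k}(x+y)>0$. Add suitable functions of $c$ to the $z_1^k$, and compensate in $\nu$. In this way we arrange that $P_k\subset\{x+y>0\}$ for all $k$, and that $a=\nu\cdot C_i$ is positive.

Since $v_k\cdot C_i=w_k\cdot C_i=1$ and $v_k+w_k=2u_i$ is integral, $v_k$ and $w_k$ map $H_2(B_i)$ onto the same group $\frac1{m_k}\Z$. Choose $C$ with $v_k\cdot C=1/m_k$. Then (S2) expresses $\phi_{z^k_1}^{1/m_k}$ as a product of flows which preserve $z_2^k$. The same holds with the two indices exchanged. So Proposition~\ref{prop:key} applies to each $z^k$. For a small $\eta$ it gives $X_k,Y_k,I_k,b_k$, and the map
\[
R_k=\phi_{X_k}^{1/m_k}\phi_{z^k_2}^{1/m_k}=\phi_{Y_k}^{1/m_k}\phi_{z^k_1}^{1/m_k}
\]
on $N=\R^2\times F$.

\smallskip
{\bf Step 2.} We construct the manifold $\widetilde F$. Translate in $\ell$ so that the $b_k'$ are supported in disjoint intervals. Choose a function $X_0(\ell,c)$, non-decreasing in $\ell$ and independent of $\ell$ on each $I_k$, which equals $\exp(\ell)$ for $\ell\ll0$ and $a-\sum b_k-\exp(-\ell)$ for $\ell\gg0$. We can do this so that
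\[
E=X_0+\sum_k(X_k+z_2^k)
\]
satisfies $\partial_\ell E>0$. Note that $E$ increases from $0$ to $\mu\cdot C_i$.

Over $I_k$, all of $X_0$, $X_l$, $Y_l$ with $l\ne k$ are functions on $F$ which commute with $c$ and $z^k$. By Proposition~\ref{prop:key}(1) and (2), it follows that (S1) holds on $N$ for $\tilde c=(c,X_0)$ and the pairs $(X_k,Y_k)$. The symplectomorphism
\[
D=\phi^1_{X_0}\prod_kR_k^{m_k}
\]
preserves all these functions. It also preserves $\ell$ and $\partial_\ell E$, and it adds $\partial_\ell E$ to $K$. So $N/\langle D\rangle$ is a symplectic manifold, and $(\ell,K/\partial_\ell E)$ fibers it over $\R\times\R/\Z$ with symplectic fibers $F$.

For $\ell\ll0$ the map $D$ only adds $\exp(\ell)$ to $K$. For $\ell\gg0$ it only adds $\exp(-\ell)$ to $K$, by (S2) for $C=C_i$. So each end is the product of $F$ and a standard punctured disk. Filling in the two punctures gives a closed symplectic manifold $\widetilde F$, fibered over $S^2$, to which all our functions extend smoothly. We attach $(v_k^+,w_k^+)$ to $(X_k,Y_k)$ and put $\tilde\nu=\nu^-+X_0\alpha$.

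\smallskip
{\bf Step 3.} We check (S2) and (S3) for $\widetilde F$. Let $C\in H_2(B_{i-1})$, and let $C^-$ be its lift to the section on which $u_i=-\alpha/2$. By Lemma~\ref{lem:pair}, the numbers $v_k^+\cdot C=-w_k\cdot C^-$ and $w^+_k\cdot C=-v_k\cdot C^-$ lie in $\frac1{m_k}\Z$, and their sum is $\alpha\cdot C$. Hence
\[
\phi_{X_k}^{v_k^+\cdot C}\phi_{Y_k}^{w_k^+\cdot C}=R_k^{m_k\alpha\cdot C}\,\phi_{z_1^k}^{v_k\cdot C^-}\phi_{z_2^k}^{w_k\cdot C^-}.
\]
By (S2) for $C^-$, the map to be examined is therefore $D^{\alpha\cdot C}$, which is the identity on $\widetilde F$.

For (S3), take $(x_k,y_k)\in P_k$ and let $\lambda_0=\nu+\sum(x_kv_k+y_kw_k)$, which is a K\"ahler class. For each $k$ let $(\tilde x_k,\tilde y_k)$ be either $(x_k,y_k)$ or $(-y_k,-x_k)$. By Lemma~\ref{lem:pair},
\[
\tilde\nu+\sum(\tilde x_kv_k^++\tilde y_kw_k^+)=\lambda_0^-+h\alpha ,
\]
where $h$ is $X_0$ plus the sum of some of the $x_k+y_k$. As $0\le h\le\lambda_0\cdot C_i$, this class lies between $\lambda_0^-$ and $\lambda_0^+$, so it is K\"ahler by \eqref{eqn:kahler}. The K\"ahler cone is convex and open. So, for small $\eta$, condition (S3) holds with the closed $\eta$-neighborhoods of the $\widehat P_k$, by Proposition~\ref{prop:key}(4).

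\smallskip
{\bf Step 4.} We verify (P1)--(P3). At $s=0$ and $s=1$ the functions $z^k_1$ and $z_2^k$ commute. We prolong the family at both ends by deforming each $Y_k$ to $X_k+z_2^k-z_1^k$, which does not change the manifold $\widetilde F$. For these new functions,
\begin{equation}\label{eqn:straight}
\tilde\mu=\mu^-+E\alpha .
\end{equation}
At the first end $D=\phi_E^1$. So $E$ and the torus of $F_i$ make $\widetilde F$ a toric manifold, whose polytope is given by $0\le E\le A_i$ over that of $F_i$. By Delzant's theorem \cite{De} it is $F_{i-1}$, with $E=h_i+A_i/2$. The system is standard by \eqref{eqn:mu}. The same applies at the other end, which proves (P1).

Over $I_k$ we have $\tilde\mu=\kappa+X_kv_k^++Y_kw_k^+$, with $\kappa$ as in Proposition~\ref{prop:key}(5). Since $v_k^+w_k^+=0$,
\[
\tilde\mu^r=(\kappa+X_kv_k^+)^r+(\kappa+Y_kw_k^+)^r-\kappa^r .
\]
So, for every $s$, we may use \eqref{eqn:straight} when integrating $\tilde\mu^r$ over the fundamental domain $0\le K\le\partial_\ell E$. If $\pi_*$ denotes integration along the fibers of $B_i\to B_{i-1}$, we get
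\[
\int_{\widetilde F}\tilde\mu^r=\int_F\int_0^{\mu\cdot C_i}(\mu^-+h\alpha)^r\,dh=\frac1{r+1}\,\pi_*\int_F\mu^{r+1}.
\]
This proves (P3).

The space $H^2(\widetilde F;\R)$ is an extension of $H^2(F;\R)$ by the line spanned by the class $u_i$ dual to a fiber. Let $\dim F=2e$. For $x\in H^2(\widetilde F;\R)$ and $t\in\R$,
\begin{equation}\label{eqn:shear}
\int_{\widetilde F}(x+tu_i)^{e+1}=\int_{\widetilde F}x^{e+1}+(e+1)\,t\int_Fx^e .
\end{equation}
The symplectic class of $\widetilde F$ is constant modulo $u_i$, and the volume is constant by (P3) with $r=0$. So the class is constant by \eqref{eqn:shear}. Similarly, the identification induced by the new family and the prescribed one both fix $u_i$, agree modulo $u_i$, and preserve top intersection numbers. By \eqref{eqn:shear} they agree on all $x$ with $\int_Fx^e\ne0$, and hence everywhere. This proves (P2).
\end{proof}

To start the induction we have to turn several spheres upside down at the same time. Rigid rotations may take $\mu$ out of the K\"ahler cone, so we use the following isotopy instead.

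\begin{lemma}\label{lem:sphere}
Let $H\colon S^2\to[-\frac12,\frac12]$ be the moment map of the rotation of a sphere of area one, and let $\varepsilon>0$. There is a Hamiltonian isotopy $g_s$, $s\in[0,1]$, with $g_0=\mathrm{id}$ and $H\circ g_1=-H$, such that
\[
|H-H\circ g_s|\le s+\varepsilon,\qquad|H+H\circ g_s|\le1-s+\varepsilon .
\]
\end{lemma}

\begin{proof}
Give the unit sphere in $\R^3$ an area form of total area one which is invariant under rotations about the $x_3$-axis and concentrated near the equator. Let $a(t)$ be the area of $\{x_1\le t\}$. The function $a(x_1)-\frac12$ generates a circle action of period one, so we may identify it with $H$. It is odd in $x_1$, and it is uniformly as close as we like to $\frac1\pi\arcsin x_1$. Let $g_s$ be the rotation about the $x_3$-axis through the angle $\pi s$. Both estimates follow, because $\arcsin(\rho\cos\theta)$ is $1$-Lipschitz in $\theta$ for $0\le\rho\le1$.
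\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be Bott manifolds with K\"ahler forms $\omega$ and $\omega'$. Let $\varphi\colon H^*(M)\to H^*(M')$ be a graded ring isomorphism with $\varphi[\omega]=[\omega']$. Suppose that no stage changed by $\varphi$ depends on another stage changed by $\varphi$. Then $\varphi$ is induced by a symplectomorphism $(M',\omega')\to(M,\omega)$.
\end{theorem}

\begin{proof}
Let $J$ be the set of changed stages. We may assume that $\alpha_l=\alpha_l'$ for $l\notin J$, and that $J$ is non-empty. Reorder both towers so that the stages on which some element of $J$ depends come first, say as $1,\dots,j$. By hypothesis none of them is in $J$. So the towers agree up to $B_j$, and $\alpha_k,\alpha_k'\in H^2(B_j)$ for $k\in J$. In particular $F_j=F_j'$. We call this manifold $F$ and construct a path over $B_j$ on it.

In Delzant's construction $F$ is a reduction of $(\C^2)^{n-j}$. For $k\in J$ the torus being divided out acts on the $k$-th factor by scalars, because $c_{lk}=0$ for $l>j$. Hence there is a projection $\pi_k\colon F\to S^2$, and $h_k=A_k\cdot(H\circ\pi_k)$. If a function $G$ generates $g_s$, then $A_k\cdot(G\circ\pi_k)$ generates a lift $g^k_s$ of $g_s$ to $F$, which moves only the $k$-th factor.

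Let $c=(h_l)_{l>j,\,l\notin J}$. For $k\in J$, the function $A_k$ depends only on $c$. Put
\[
v_k=\frac{\alpha_k+\alpha_k'}2,\qquad w_k=\frac{\alpha_k-\alpha'_k}2,\qquad z^k=(h_k,\ h_k\circ g_s^k).
\]
The classes $v_k,w_k$ are integral, and $v_kw_k=0$. Let $\nu=\mu_j-\sum_{k\in J}h_k\alpha_k$, which is a function of $c$. Then $\mu=\mu_j$ for $s=0$ and $\mu=\mu_j'$ for $s=1$.

Conditions (S1), (P1) and (P2) are clear. The time-one flow of $h_k$ equals that of $-A_k/2$, so it commutes with $g^k_s$. Hence the map in (S2) is independent of $s$, and it is the identity for $s=0$. No term of $\mu^r$ contains both $z_1^k$ and $z^k_2$. Changing variables by those $g_s^k$ for which $z_2^k$ occurs shows that each term has constant integral. This gives (P3).

For (S3), take
\[
P_k=A_k\cdot\{|x-y|\le s+\varepsilon,\ |x+y|\le1-s+\varepsilon\},
\]
which contains $z^k$ by Lemma~\ref{lem:sphere}. When $\varepsilon=0$, its points are $(1-s)(a_k,a_k)+s(a'_k,-a'_k)$ with $|a_k|,|a'_k|\le A_k/2$. The corresponding class is
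\[
(1-s)\Bigl(\nu+\sum a_k\alpha_k\Bigr)+s\Bigl(\nu+\sum a'_k\alpha_k'\Bigr).
\]
This is a convex combination of a value of $\mu_j$ and a value of $\mu_j'$, so it is K\"ahler. By compactness (S3) holds for small $\varepsilon$.

Applying Proposition~\ref{prop:descent} repeatedly, we obtain a path over $B_0$. This is a smooth family of closed symplectic manifolds from $(M,\omega)$ to $(M',\omega')$, which has constant symplectic class and induces $\varphi$. Moser's theorem completes the proof.
\end{proof}

\begin{corollary}\label{cor:relative}
Let $B$ be a Bott manifold. Let $M$ and $M'$ be fiber products over $B$ of finitely many bundles of the form $P(\uC\oplus L)$, with K\"ahler forms $\omega$ and $\omega'$. Every isomorphism $H^*(M)\to H^*(M')$ of graded $H^*(B)$-algebras which sends $[\omega]$ to $[\omega']$ is induced by a symplectomorphism.
\end{corollary}

\begin{proof}
The isomorphism changes no stage of $B$, and no stage depends on any of the remaining ones.
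\end{proof}

For rational classes the next statement is the main theorem of \cite{PT}. The normal form in its proof is that of \cite{CM}.

\begin{corollary}\label{cor:Q}
Every graded ring isomorphism between $\Q$-trivial Bott manifolds which matches two K\"ahler classes is induced by a symplectomorphism.
\end{corollary}

\begin{proof}
Here $u_l^2=0$ for all $l$ by \cite[Section 3]{CM}. By the proof of Proposition~\ref{prop:order}, each non-zero $\alpha_l$ has the form $a_l\bar u_{k(l)}$. Let $\rho_l$ be $|a_l|$ if $a_l$ is odd and $|a_l|/2$ if $a_l$ is even. Define $d_k=\sum_{k(l)=k}\rho_l(\bar t_l+d_l)$ recursively. By \eqref{eqn:polytope}, $\lambda$ is K\"ahler exactly when $\bar t_k>d_k$ for all $k$.

We use two operations. The first replaces $a_l$ by $0$ or $1$, according to its parity. The second applies when $\alpha_l=\bar u_k$ and $\alpha_k=\bar u_i$, and replaces $\alpha_l$ by $\bar u_i$. Each operation changes at most one stage, preserves $\alpha_l^2$ and $\alpha_l\bmod2$, and increases no $d_k$. So Theorem~\ref{thm:main} realizes it by a symplectomorphism.

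We end with a tower in which each $\alpha_l$ is either $0$ or a class $u_i$ with $\alpha_i=0$. These $u_i$ are exactly the integral ones, they are independent modulo $2$, and $\alpha_l\equiv2u_l\pmod 2$. So the final tower is determined by the ring and the classes $u_k$. Hence it is the same for $M$ and $M'$.
\end{proof}

\medskip
{\bf Concluding remark.}
The case which remains open for Bott manifolds is that of an isomorphism changing two stages $k\prec l$. By Proposition~\ref{prop:order}, it is a composite of isomorphisms which change one stage each. Theorem~\ref{thm:main} realizes it whenever the changes can be grouped into steps, each satisfying the hypothesis of the theorem, so that $\lambda$ is K\"ahler on the intermediate towers. Without such a grouping one would need a version of Proposition~\ref{prop:descent} in which $\alpha_i$ itself changes along the path, and we have not proved one.

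\end{document}
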